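\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\ov}{\overline}
\newcommand{\sd}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bd}{{\partial D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Compressible flow in domains with corners]{Global Solutions with Bounded Density for Compressible Flow in Domains with Corners and Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We construct global, small-energy solutions of the Navier--Stokes equations of barotropic compressible flow, with slip boundary conditions and uniformly bounded density, in every bounded Lipschitz domain in $\R^3$ satisfying a uniform exterior ball condition. This includes all bounded convex domains, and for these the admissible energy per unit volume depends on the domain only through its diameter. In convex planar domains the energy may be arbitrary if the bulk viscosity is large. In place of the cancellation property of the Neumann Green's function the proof uses the positivity of a measure supplied by Bochner's identity.

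\section{Introduction}

We prove global existence, together with time-independent pointwise bounds for the density, for the system
\begin{equation}\label{ns}
\begin{cases}\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+(\lambda+\mu)\nabla\dv u
\end{cases}
\end{equation}
in a bounded set $\Omega\subset\R^n$, $n=2$ or $3$, whose boundary need not be differentiable. The pressure is $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, the viscosities are any constants satisfying $\mu>0$ and $2\mu+n\lambda\ge0$, and the boundary condition is
\begin{equation}\label{bc}
u\cdot\nu=0,\qquad \curl u\times\nu=0,
\end{equation}
where $\nu$ is the outer normal. On the faces of a polyhedron this is Navier's condition of frictionless slip.

To be more precise, let $\Omega$ be a Lipschitz domain with a uniform exterior ball condition, let $\rho_0\ge0$ be bounded and measurable, and let $u_0\in H^1$ be tangential. We show that for any $\delta>0$, if the initial energy is small enough, there is a global solution for which
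\begin{equation}\label{i1}
e^{-\delta}\inf\rho_0\le\rho(x,t)\le e^{\delta}\sup\rho_0\qquad\text{for all }t\ge0.
\end{equation}
The density may be discontinuous, may have large oscillation and may vanish. No constant depends on an upper bound for the curvature of $\partial\Omega$. For convex $\Omega$, with integrals taken per unit volume, the only geometric quantity that enters is the diameter.

The source of the difficulty is the following. Put $\kappa=\lambda+2\mu$, so that $\kappa\ge\mu$, and let $\omega=\curl u$ and $F=\kappa\dv u-(P-\ov P)$, where the bar denotes the mean value. If $\dot f=f_t+u\cdot\nabla f$, then \eqref{ns} reads
\begin{equation}\label{flux}
\rho\dot u=\nabla F-\mu\curl\omega,\qquad \kappa(\log\rho)^{\textstyle\cdot}=-(P-\ov P)-F .
\end{equation}
Thus \eqref{i1} requires a bound for the integral of the effective viscous flux $F$ along a particle path. Two methods for this are in use. One estimates $\dot u$ in $H^1$, and needs $\nabla u\in L^4$ and bounded curvature. The other represents $F$ by the Neumann Green's function and combines H\"older continuity of $u$ with the cancellation property that Hoff \cite{H24} established for $C^4$ domains in $\R^3$.

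Two examples show what is lost in our setting. In a wedge of opening $\alpha<\pi$ the field $U=\nabla(r^{\pi/\alpha}\cos(\pi\theta/\alpha))$ is tangential and has neither divergence nor curl. Yet $\nabla U$ is not in $L^4$ near the edge when $\alpha\ge2\pi/3$, and the H\"older exponent $\pi/\alpha-1$ of $U$ tends to zero as $\alpha\to\pi$. A convex set can have infinitely many edges, with angles tending to $\pi$, so neither kind of regularity is available. (For $\alpha>\pi$ the same field is unbounded, which is why we exclude re-entrant edges.) The second example is an ellipsoid with one semiaxis tending to zero. Here the boundary is smooth, but the curvature and the Lipschitz character both degenerate. Our result is uniform in this limit.

What survives is a bound for the convective term as a whole. For tangential fields $U$ we prove an estimate of the form
\begin{equation}\label{i2}
\sup_x\int\frac{|(U\cdot\nabla U)(y)|}{|x-y|^{n-1}}\,dy\le C\big(|U|_{L^2}+|\dv U|_{L^4}+|\curl U|_{L^4}\big)^2 .
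\end{equation}
The reason is that, up to harmless terms, the Neumann Laplacian of $|U|^2/2$ is a \emph{nonnegative} measure, made up of $|\nabla U|^2$ in the interior and of curvature on the boundary. Its Newtonian potential is bounded because $|U|^2\ge0$, and the left side of \eqref{i2} is controlled by that potential because two Riesz potentials of order one compose to one of order two. Since the absolute value in \eqref{i2} is inside the integral, the estimate tolerates multiplication by a merely measurable density. The remaining part $\rho u_t$ of the acceleration is treated one spatial scale at a time, by an integration by parts in $t$. Second-order energy estimates play no role in the bound for the density.

The paper is arranged as follows. Section 2 describes the domains and their smooth approximations, and Section 3 gives bounds for derivatives of the Neumann heat kernel. The precise form of \eqref{i2} is Theorem \ref{key}, from which we obtain \emph{a priori} bounds for the density in Theorem \ref{apriori}. The main result, which includes large data in the plane, is stated and proved as Theorem \ref{main}. The Appendix contains a continuation argument for the approximate solutions.
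\medskip

The small-energy theory with bounded density is due to Hoff in the whole space \cite{H95} and in a half-space \cite{H05}, and was extended to classical solutions with vacuum by Huang, Li and Xin \cite{HLX12}. Smooth bounded domains are treated by Cai and Li \cite{CL}, more recently by Xu and Zhong \cite{XZ}, and in the result announced in \cite{H24}. The only nonsmooth three-dimensional case we have found is the rectangular box \cite{YZ}, where reflection in the faces is possible. Large planar data with large bulk viscosity were studied by Danchin and Mucha \cite{DM} on the torus and by Lei and Xiong \cite{LX} in $C^{2,1}$ domains; see also \cite{WWZ}. The large-data weak solutions of \cite{Li,FNP} are not known to have bounded density. To our knowledge Theorem \ref{main} is new even for a general convex polygon or polyhedron. We do not address uniqueness, nor certain refinements available for smooth boundaries: friction at the wall, initial velocities rougher than $H^1$, and the removal in \cite{LX} of the bound on $\kappa|\dv u_0|_{L^2}^2$.

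The use of the sign of the curvature in convex domains is classical \cite{Gr}. It gives boundedness of gradients for the Neumann problem \cite{Ma} (see also \cite{GS}) and gradient bounds for the heat kernel \cite{WY}, and the reading of Bochner's formula as an identity between measures appears in \cite{Sa}. Theorems \ref{heat} and \ref{key}(a),(b) are variants of known results, proved here with the dependence of constants that we need. The new ingredients are Theorem \ref{key}(c) and its use along particle paths.

\section{Preliminaries}

\begin{definition}\label{dom}
\emph{$\Omega$ is a bounded, connected Lipschitz domain in $\R^n$, $n=2$ or $3$, for which there is an $R_0>0$ such that every point of $\partial\Omega$ lies on the boundary of an open ball of radius $R_0$ disjoint from $\Omega$.}
\end{definition}

Bounded convex domains and bounded $C^{1,1}$ domains are of this type, and there is no restriction on the topology.

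\emph{Volume and surface measures are always divided by the volume of the domain under consideration.} The $L^p$ norm is written $|\cdot|_p$, and $|f|_{H^1}=|f|_2+|\nabla f|_2$. A field $U$ is tangential if $U\cdot\nu=0$ on the boundary, and we abbreviate $\sd U=(\dv U,\curl U)$. Planar fields are regarded as having third component zero.

For a bounded, connected $C^\infty$ domain $D$ we let $\II(U,U)=(U\cdot\nabla\nu)\cdot U$ be the second fundamental form and $V(x,r)$ the measure of $D\cap B_r(x)$. The Neumann heat semigroup is $H_s$ and its kernel is $p_s(x,y)$. We apply $H_s$ also to measures on $\ov D$.

\begin{definition}\label{adm}
\emph{$D$ is admissible with constant $A$ if there is a $K\ge0$, with $K=0$ when $D$ is convex, such that $\II\ge-K$ and the following hold for $x,y\in\ov D$:}
\begin{itemize}
\item[(a)] $\operatorname{diam}D\le A$, \emph{and} $V(x,r)\le A(r/r')^nV(x,r')$ \emph{for} $0<r'\le r$;
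\item[(b)] $A^{-1}e^{-A|x-y|^2/s}\le V(x,\sqrt s)\,p_s(x,y)\le Ae^{-|x-y|^2/(As)}$ \emph{for} $s>0$;
\item[(c)] $|f-\ov f|_6\le A|\nabla f|_2$ \emph{for} $f\in H^1$;
\item[(d)] $K\int_\bd|f|\,dS\le A\int(|f|+|\nabla f|)$ \emph{for} $f\in W^{1,1}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{approx}
There are domains $\Omega_k\subset\Omega$, admissible with a common constant $A$ and having uniformly bounded $H^1$ extension operators, such that each compact subset of $\Omega$ lies in $\Omega_k$ for all large $k$. If $\Omega$ is convex then so are the $\Omega_k$, and $A$ depends only on an upper bound for $\operatorname{diam}\Omega$.
\end{lemma}

\begin{proof}
In $\Omega$ the distance $d$ to $\partial\Omega$ is the infimum of $|x-c|-R_0$ over the centers $c$ of exterior balls, so that $\nabla^2d\le R_0^{-1}$ in the sense of distributions. In a chart in which $\Omega$ lies below a graph with Lipschitz constant $L$ we have $\partial_nd\le-(1+L^2)^{-1/2}$ a.e.\ near the graph. Both inequalities pass to the mollification $d_k$ of $d$ at radius $1/k$. For large $k$ the sets $\Omega_k=\{d>1/k,\ d_k>3/k\}$ are therefore smooth, are described in the same charts by graphs with a common Lipschitz constant, and satisfy $\II\ge-\sqrt{1+L^2}/R_0$. Such a family satisfies (a), (c), (d), the extension theorem and the scaled Poincar\'e inequality on balls with common constants. Doubling and the Poincar\'e inequality imply (b), with a constant depending only on theirs; see \cite{St} and \cite{GSC}, Chapter 3.

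If $\Omega$ is convex then $d_k$ is concave and $\Omega_k$ is convex. Now (d) is vacuous, (a) follows by dilation about $x$, and (b) is the theorem of Li and Yau \cite{LY}, whose constants depend only on $n$. From (a) and (b) we get $p_s\le Cs^{-3/2}$ for $s\le1$, which implies $|f|_6\le C|f|_{H^1}$ by Varopoulos' theorem (\cite{Da}, Section 2.4). The inequality $|f-\ov f|_2\le\pi^{-1}(\operatorname{diam}\Omega_k)|\nabla f|_2$ of \cite{PW} then gives (c).
\end{proof}

From here to the end of Section 5, $D$ is admissible with constant $A$. Until the end of Section 4, $C$ is a generic constant depending only on $A$. By (a) and (b),
\begin{equation}\label{ultra}
|H_sf|_\infty\le C(1+s^{-n/2p})|f|_p,\qquad 1\le p\le\infty .
\end{equation}
Unless otherwise stated we use this with $n$ replaced by $3$. Given $x\in\ov D$ and $s\le1$ we shall often use the weight $\chi(y)=e^{-|x-y|/\sqrt s}$. With $V=V(x,\sqrt s)\ge s^{3/2}/C$ it satisfies $|\nabla\chi|\le s^{-1/2}\chi$ and, for any fixed $\Lambda\ge1$,
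\begin{equation}\label{weight}
\int\chi\le CV,\qquad \frac1V\int\chi f^2\le Cs^{-3/4}|f|_4^2,\qquad p_{\Lambda s}(x,\cdot)\le C(\Lambda)\frac\chi V .
\end{equation}

\begin{lemma}\label{boch}
Let $U\in H^2(D)$ be tangential. Define $q=|U|^2/2$, $b=U\dv U+U\times\curl U$ and the nonnegative measures
$$\sigma=|\nabla U|^2dy+\big(\II(U,U)+K|U|^2\big)dS,\qquad \sigma'=|\sd U|^2dy+K|U|^2dS .$$
Then for Lipschitz functions $\varphi$,
\begin{equation}\label{B}
\int\nabla\varphi\cdot\nabla q+\int\varphi\,d\sigma=\int\varphi\,d\sigma'+\int\nabla\varphi\cdot b .
\end{equation}
Consequently
\begin{equation}\label{gaff}
\int\chi|\nabla U|^2\le C\int\chi\big(|\sd U|^2+s^{-1}|U|^2\big),\qquad |U|_{H^1}\le C\big(|\sd U|_2+|U|_2\big),
\end{equation}
and the term $|U|_2$ may be omitted if $D$ is convex.
\end{lemma}

\begin{proof}
We have $\dv(U\cdot\nabla U-U\dv U)=|\nabla U|^2-|\sd U|^2$. The field in parentheses equals $\nabla q-b$, and its normal component is $-\II(U,U)$, as one sees by differentiating $U\cdot\nu=0$ in the direction $U$. The divergence theorem gives \eqref{B}. For \eqref{gaff} take $\varphi=\chi$ or $\varphi=1$, apply (d) to $\varphi|U|^2$, and use Cauchy's inequality. If $D$ is convex, then $\varphi=1$ gives $|\nabla U|_2\le|\sd U|_2$, and the mean value of $U$ is $-\int(y-x)\dv U\,dy$ for any $x\in D$.
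\end{proof}

The second inequality in \eqref{gaff} holds also for fields $W\in H^1$ with $W\times\nu=0$. This follows from (d) and the companion identity $|\nabla W|_2^2+\int_\bd(\operatorname{tr}\II)(W\cdot\nu)^2dS=|\sd W|_2^2$; see \cite{Gr}, Theorem 3.1.1.1.

\section{Pointwise Bounds for the Heat Kernel}

We shall represent the Neumann Green's function as an integral of $p_s$ over $s$. The following are the only bounds for derivatives that are required.

\begin{theorem}\label{heat}
There are constants $\Lambda\ge1$ and $C$ depending only on $A$ such that for $s\in(0,1]$ and $x,y\in\ov D$,
\begin{equation}\label{h1}
s^{1/2}|\nabla_yp_s(x,y)|+s|\nabla_x\nabla_yp_s(x,y)|+s|\Delta_yp_s(x,y)|\le Cp_{\Lambda s}(x,y)
\end{equation}
and
\begin{equation}\label{h2}
\int|\nabla_y^2p_s(x,y)|\,dy\le Cs^{-1}.
\end{equation}
\end{theorem}

\noindent{\bf Proof.} We combine the semigroup argument of Bakry and \'Emery (see \cite{BGL}) with the exponential weights of Davies \cite{Da}. For $\alpha\in\R^n$ and $r\le1$ we have by (b) that
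$$p_r(y,z)e^{2|\alpha||y-z|}\le Ce^{C|\alpha|^2r}V(y,\sqrt r)^{-1}e^{-|y-z|^2/(2Ar)} .$$
Applying (a) and (d) to the right side we get
\begin{equation}\label{h3}
\int p_r(y,z)e^{2|\alpha||y-z|}dz+r^{1/2}K\int_\bd p_r(y,z)e^{2|\alpha||y-z|}dS_z\le Ce^{C|\alpha|^2r}.
\end{equation}

Fix $x$ and $s$ and let $f=p_s(x,\cdot)$, $f_r=H_rf$ and $Q_r=r|\nabla f_r|^2$. The function $|\nabla f_r|^2$ is a subsolution of the heat equation, with normal derivative $-2\II(\nabla f_r,\nabla f_r)\le2K|\nabla f_r|^2$. Also $\partial_rH_{t-r}(f_r^2)=-2H_{t-r}|\nabla f_r|^2$. Differentiating $H_{t-r}(Q_r+f_r^2/2)$ in $r$ and integrating, we find that
$$Q_t(y)\le\tfrac12H_t(f^2)(y)+2K\int_0^t\!\!\int_\bd p_{t-r}(y,z)Q_r(z)\,dS_z\,dr .$$
Let $w(y)=e^{\alpha\cdot(y-x)}$, and let $S$ be the supremum of $e^{-L(1+|\alpha|^2)t}w^2Q_t$ over $\ov D\times[0,1]$, which is finite. If $L$ is large, then by \eqref{h3}
$$S\le C|wf|_\infty^2+CS\int_0^\infty r^{-1/2}e^{-Lr}dr\le C|wf|_\infty^2+S/2 .$$
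Since $|wf|_\infty\le CV(x,\sqrt s)^{-1}e^{C|\alpha|^2s}$, the choice $t=s$ yields
$$|\nabla_yp_{2s}(x,y)|\le Cs^{-1/2}V(x,\sqrt s)^{-1}e^{C|\alpha|^2s-\alpha\cdot(y-x)} .$$
We take $\alpha=(y-x)/(2Cs)$ and use (a) and the lower bound in (b) to obtain the first bound in \eqref{h1}. The other two follow from it and the relations
$$p_{2s}(x,y)=\int p_s(x,z)p_s(z,y)dz,\qquad \Delta_yp_{2s}(x,y)=-\int\nabla_zp_s(x,z)\cdot\nabla_zp_s(y,z)dz .$$

The proof of the first inequality in \eqref{gaff} applies equally to the weight $\chi^{-1}$. We use it for the tangential field $\nabla_yp_s(x,\cdot)$, and conclude from \eqref{h1} and \eqref{weight} that
$$\Big(\int|\nabla_y^2p_s|\Big)^2\le\int\chi\int\chi^{-1}|\nabla_y^2p_s|^2\le CVs^{-2}\int\chi^{-1}p_{\Lambda s}^2\le Cs^{-2}.$$
\rightline\qedsymbol

\section{The Convective Term}

We fix $\Lambda$ as in Theorem \ref{heat} and define
$$If=\int_0^1s^{-1/2}H_{\Lambda s}f\,ds .$$
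In a fixed Lipschitz domain the kernel of $I$ is comparable to $|x-y|^{1-n}$, so part (c) below is the estimate \eqref{i2}.

\begin{theorem}\label{key}
There are constants $s_1\in(0,1]$ and $C$ depending only on $A$ such that the following hold for tangential $U\in H^2(D)$ and $r\in(0,s_1]$:
\smallskip

\noindent{\rm(a)} $|U|_\infty\le C\big(r^{-3/4}|U|_2+r^{1/8}|\sd U|_4\big)$.
\smallskip

\noindent{\rm(b)} If $n=2$, then $|U|_\infty\le C\big(\log^{1/2}(e/r)\,|U|_{H^1}+r^{1/8}|\sd U|_4\big)$.
\smallskip

\noindent{\rm(c)} $\big|I(|U\cdot\nabla U|)\big|_\infty\le C\big(|U|_2+|\sd U|_4\big)^2$.
\end{theorem}

\noindent{\bf Proof.} We keep the notation of Lemma \ref{boch} and set $b_s(x)=\int\nabla_yp_s(x,y)\cdot b(y)\,dy$. Taking $\varphi=p_s(x,\cdot)$ in \eqref{B} and integrating in $s$, we obtain for $r\le1$
\begin{equation}\label{k1}
q+\int_0^rH_s\sigma\,ds=H_rq+\int_0^rH_s\sigma'\,ds+\int_0^rb_s\,ds .
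\end{equation}
By \eqref{ultra}, \eqref{h3} with $\alpha=0$, and \eqref{h1},
\begin{gather}
\int_0^rH_s\sigma'\,ds\le C\big(r^{1/4}|\sd U|_4^2+r^{1/2}|U|_\infty^2\big),\label{k2}\\
|b_s|_\infty+s^{1/2}|\nabla b_s|_\infty\le Cs^{-7/8}|b|_4,\qquad |b|_4\le|U|_\infty|\sd U|_4 .\label{k3}
\end{gather}

\noindent{\bf Step 1: Proofs of (a) and (b).} We discard $\sigma\ge0$ in \eqref{k1} and take the supremum in $x$. For $r\le s_1$ small the terms containing $|U|_\infty$ can be absorbed, so that
$$|U|_\infty\le C\big|H_r|U|^2\big|_\infty^{1/2}+Cr^{1/8}|\sd U|_4 .$$
This and \eqref{ultra} prove (a). Part (b) is an inequality of Brezis--Gallouet type \cite{BG}. If $n=2$, and $H_r$ acts on each component of $U$, then \eqref{ultra} gives $(H_r|U|^2)^{1/2}\le|H_rU|_\infty+Cr^{-1/2}|U-H_rU|_2$. By the spectral theorem $|U-H_rU|_2\le r^{1/2}|\nabla U|_2$ and $\int_0^\infty|\Delta H_{s/2}U|_2^2\,ds=|\nabla U|_2^2$. It remains to note that
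$$|H_rU|_\infty\le C|U|_2+C\int_r^1s^{-1/2}|\Delta H_{s/2}U|_2\,ds\le C\log^{1/2}(e/r)\,|U|_{H^1}.$$

\noindent{\bf Step 2: The contribution of the measures to (c).} Let $m=|U|_2+|\sd U|_4$. By (a), $|U|_\infty\le Cm$ and $|b|_4\le Cm^2$. We return to \eqref{k1} with $r=1$ and this time discard $q\ge0$, which gives
\begin{equation}\label{k4}
\sup_x\int_0^1H_s(\sigma+\sigma')\,ds\le Cm^2 .
\end{equation}
By the semigroup property the same holds for the integral over $(0,2\Lambda)$.

Now $U\cdot\nabla U=\nabla q-U\times\curl U$, and $I$ is bounded from $L^4$ to $L^\infty$ by \eqref{ultra}. It therefore suffices to bound $I|\nabla q|$. According to \eqref{k1},
$$q=H_1q+f+g,\qquad f=\int_0^1H_s(\sigma'-\sigma)\,ds,\qquad g=\int_0^1b_s\,ds .$$
By \eqref{h1} we have $|\nabla H_1q|\le Cm^2$ and $|\nabla f|\le CI(\sigma+\sigma')$ a.e., the integral defining $f$ being convergent in $W^{1,1}$. Since $\int_0^r(s(r-s))^{-1/2}ds=\pi$, it follows from \eqref{k4} that
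$$I|\nabla f|\le C\int_0^1\!\!\int_0^1(st)^{-1/2}H_{\Lambda(s+t)}(\sigma+\sigma')\,ds\,dt\le C\int_0^2H_{\Lambda r}(\sigma+\sigma')\,dr\le Cm^2 .$$

\noindent{\bf Step 3: The contribution of $g$.} Fix $x$ and $s\le1$ and let $g_s=\int_0^sb_r\,dr$. By \eqref{k3},
$$|\nabla(g-g_s)|_\infty\le Cs^{-3/8}m^2,\qquad|g_s|_\infty\le Cs^{1/8}m^2 .$$
The function $b_r$ is the image under $H_r$ of the functional $\zeta\mapsto\int b\cdot\nabla\zeta$ on $H^1$. Hence $g_s\in H^1$ and
$$\int\nabla g_s\cdot\nabla\zeta=\int b\cdot\nabla\zeta-\int b_s\zeta,\qquad\zeta\in H^1 .$$
We take $\zeta=\chi g_s$ and apply Cauchy's inequality, \eqref{weight} and \eqref{k3}:
$$H_{\Lambda s}|\nabla g_s|^2(x)\le\frac CV\int\chi|\nabla g_s|^2\le\frac CV\int\chi\big(|b|^2+s^{-1}g_s^2+sb_s^2\big)\le Cs^{-3/4}m^4 .$$
Thus $H_{\Lambda s}|\nabla g|\le Cs^{-3/8}m^2$, and $I|\nabla g|\le Cm^2\int_0^1s^{-7/8}ds$. This proves (c).

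\rightline\qedsymbol

\section{Pointwise Bounds for the Density}

By a strong solution on $[0,T]$ we mean a solution of \eqref{ns}--\eqref{bc} in $D$ with $\inf\rho>0$ and
$$\rho\in C([0,T];W^{1,4}),\quad u\in C([0,T];H^2)\cap L^2(0,T;W^{2,4}),\quad u_t\in L^2(0,T;H^1).$$
Its particle paths are well defined and remain in $\ov D$. We choose units so that $\ov\rho=1$ and define the energy
$$E=\int\big(\tfrac12\rho|u|^2+\Phi(\rho)\big),\qquad\Phi(\rho)=\frac a{\gamma-1}\big(\rho^\gamma-1-\gamma(\rho-1)\big),$$
with initial value $E_0$. The data will satisfy
\begin{equation}\label{data}
\ov{\rho_0}=1,\qquad\sup\rho_0+E_0+\kappa|\dv u_0|_2^2+|\curl u_0|_2^2\le M
\end{equation}
for an arbitrary given $M$, and for some small $\eta>0$ one of the two conditions
\begin{equation}\label{cases}
\text{(i)}\ \ E_0\le\eta^2;\qquad\quad\text{(ii)}\ \ n=2,\ \text{the domain is convex, and}\ \kappa\ge\eta^{-2}.
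\end{equation}
We put $\rho^*=\max\{\sup\rho_0,\,(1+(\gamma-1)E_0/a)^{1/\gamma}\}$ and $Z(t)=|\sqrt\rho\,\dot u|_2$. In case (i), $\rho^*\le(1+C\eta^2)\sup\rho_0$.

\begin{theorem}\label{apriori}
There are positive constants $\eta_0$ and $C$ depending only on $A,M,a,\gamma$ and $\mu$ such that a strong solution satisfying \eqref{data} and {\rm(i)} or {\rm(ii)} with $\eta\le\eta_0$ has the following properties. With $\delta=C\eta^{1/64}\le1$,
\begin{equation}\label{dens}
e^{-\delta}\inf\rho_0\le\rho\le e^\delta\rho^* .
\end{equation}
For time intervals $J$ of length at most one and $t,t'\in J$,
\begin{gather}
|u(t)|_{H^1}+\int_JZ^2dt\le C,\qquad|F|_{H^1}+|\omega|_{H^1}+|\sd u|_6+|u|_\infty\le C(1+Z),\label{reg}\\
|u(t')-u(t)|_\infty\le C|t'-t|^{1/32}\big(1+Z(t)+Z(t')\big).\label{time}
\end{gather}
If $D$ is convex, then $E(t)\le3E_0e^{-t/(C\kappa)}$.
\end{theorem}

\noindent{\bf Proof.} In this section $C$ has the dependence just stated; in particular it is independent of $T$ and $\kappa$. Since $e<3$, a continuity argument allows us to assume that $\rho\le3\rho^*$ on $[0,T]$. Then $\Phi(\rho)$ is comparable to $(\rho-1)^2$, so that $|P-\ov P|_2^2\le CE$. We shall use the identities
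\begin{equation}\label{energy}
E'+\kappa|\dv u|_2^2+\mu|\omega|_2^2=0,\qquad P_t+\dv(Pu)+(\gamma-1)P\dv u=0 .
\end{equation}

\noindent{\bf Step 1: Proof of \eqref{reg}.} For tangential $U$ and each time,
\begin{equation}\label{poin}
|U|_{H^1}\le C\big(|\sd U|_2+|\sqrt\rho\,U|_2\big).
\end{equation}
In case (ii) this is contained in Lemma \ref{boch}. In case (i) it follows from \eqref{gaff} for small $\eta$, because $|U|_2\le|\rho U|_2+|\rho-1|_3|U|_6$ and $|\rho-1|_3\le C\eta^{2/3}$. By \eqref{energy} we then have for every interval $J$
\begin{equation}\label{diss}
\int_J|u|_{H^1}^2dt\le C\eta^2(1+|J|)\ \text{ in case (i)},\qquad\int_J|u|_{H^1}^2dt\le C\ \text{ in case (ii)}.
\end{equation}

Let $Y=e+\kappa^{-1}|F|_2^2+\mu|\omega|_2^2$, so that $Y(0)\le C$ and $|u|_{H^1}^2\le CY$. Since $\omega\times\nu=0$, the field $\curl\omega$ is orthogonal to all gradients. Therefore \eqref{flux} gives $|\nabla F|_2+|\curl\omega|_2\le CZ$. As $\ov F=0$ and $\dv\omega=0$, Definition \ref{adm}(c) and the remark after Lemma \ref{boch} show that
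\begin{equation}\label{ell}
|F|_{H^1}\le CZ,\qquad|\omega|_{H^1}+|\sd u|_6\le C(Y^{1/2}+Z).
\end{equation}
As in \cite{H95,De} we multiply the momentum equation by $u_t$. Using $\kappa\dv u_t=F_t+P_t-\ov P_t$ and \eqref{energy} we obtain
$$\tfrac12Y'+Z^2=\int\rho\dot u\cdot(u\cdot\nabla u)+\frac1\kappa\int\big((\gamma-1)FP\dv u-Pu\cdot\nabla F\big),$$
with no boundary term. Hence
\begin{equation}\label{Y}
Y'+Z^2\le C(1+|u|_\infty^2)|u|_{H^1}^2 .
\end{equation}

In case (i) we combine Theorem \ref{key}(a), \eqref{ell} and $|\sd u|_4\le|\sd u|_2^{1/4}|\sd u|_6^{3/4}$ to get $|u|_\infty^2\le C(Y+Y^{1/4}Z^{3/2})$. By Young's inequality
$$Y'+\tfrac12Z^2\le C|u|_{H^1}^2Y^4,$$
and so $Y(t)^{-3}\ge Y(t')^{-3}-C\eta^2$ when $0\le t-t'\le1$. For each $t$ there is such a $t'$ with $Y(t')\le C$: take $t'=0$ if $t\le1$, and otherwise note that $\int_{t-1}^tY\le C$ by \eqref{energy}. Thus $Y\le C$ if $\eta$ is small.

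In case (ii) we use Theorem \ref{key}(b) with $r=s_1(1+Z^2)^{-4}$, which gives $|u|_\infty^2\le CY\log(e+Z^2)$. The right side of \eqref{Y} is then at most $B\log(e+Z^2)$, where $B=C|u|_{H^1}^2Y\le CY^2$. Since $B\log(e+Z^2)\le\frac12Z^2+B\log(e+2B)$, we get
$$Y'+\tfrac12Z^2\le C|u|_{H^1}^2Y\log Y .$$
By \eqref{diss}, $Y\le C$ and $\int_0^TZ^2dt\le C$. In both cases \eqref{reg} now follows.

We record two consequences, valid for intervals $J$ of any length:
\begin{equation}\label{small}
\int_J|F|_2\,dt\le C\eta(\kappa+|J|),\qquad\int_J\big(|u|_2+|\sd u|_4\big)^2dt\le C\eta^{1/2}(\kappa+|J|).
\end{equation}
For the first, in case (i) we have $|F|_2\le\kappa|\dv u|_2+C\eta$ and $\int_J\kappa|\dv u|_2\le\eta(\kappa|J|)^{1/2}$. In case (ii) we have $\int_J|F|_2\le C|J|^{1/2}\le C\kappa^{-1/2}(\kappa+|J|)$. For the second, \eqref{diss} and \eqref{reg} give in either case
$$\int_J|u|_{H^1}^2\le C\eta^2(\kappa+|J|),\qquad\int_J|\sd u|_6^2\le C(\kappa+|J|),$$
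and we interpolate as above.
\medskip

\noindent{\bf Step 2: Proof of \eqref{time}.} The point here is to avoid any lower bound for $\rho$. Let $h=t'-t\in(0,1]$ and $U=u(t')-u(t)$. For $t_0=t$ or $t'$ the continuity equation gives
$$\frac12\frac d{d\tau}\int\rho|u-u(t_0)|^2=\int\rho\,(u-u(t_0))\cdot\big(\dot u-u\cdot\nabla u(t_0)\big),$$
where $\rho$, $u$ and $\dot u$ are evaluated at time $\tau$. By \eqref{reg} the derivative of $|\sqrt\rho\,(u-u(t_0))|_2$ is therefore at most $C(1+Z)$ in absolute value, and
\begin{equation}\label{t1}
|\sqrt{\rho(t)}\,U|_2+|\sqrt{\rho(t')}\,U|_2\le Ch^{1/2}.
\end{equation}
As in \cite{SWZ} we remove the part of the velocity due to the pressure. Let $v$ be the tangential gradient field with $\kappa\dv v=P-\ov P$. By the second identity in \eqref{energy}, $|v_t|_2\le C|u|_{H^1}\le C$. Hence $W=U-(v(t')-v(t))$ also satisfies \eqref{t1}. Since $\kappa\dv W=F(t')-F(t)$ and $\curl W=\omega(t')-\omega(t)$, we find from \eqref{flux} that
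$$\kappa|\dv W|_2^2+\mu|\curl W|_2^2=-\int\big((\rho\dot u)(t')-(\rho\dot u)(t)\big)\cdot W\le Ch^{1/2}m,$$
where $m=1+Z(t)+Z(t')$. By \eqref{poin} applied to $W$ we get $|U|_2\le Ch^{1/4}m$, while $|\sd U|_4\le Cm$ by \eqref{reg}. Theorem \ref{key}(a) with $r=s_1h^{1/4}$ now gives \eqref{time}.
\medskip

\noindent{\bf Step 3: The integral of $F$ along a path.} Let $X(t)$ be a particle path. We claim that for $|J|\le1$ and $s_0\in(0,1]$,
\begin{equation}\label{path}
\Big|\int_J(F-H_{s_0}F)(X(t),t)\,dt\Big|\le Cs_0^{1/64}+C\int_J\big(|u|_2+|\sd u|_4\big)^2dt .
\end{equation}
Put $\varphi^s(y,t)=\nabla_yp_s(X(t),y)$. This is a gradient in $y$, hence orthogonal to $\curl\omega$, and so
$$(F-H_{s_0}F)(X(t),t)=\int_0^{s_0}\!\!\int\varphi^s\cdot\nabla F\,dy\,ds=\int_0^{s_0}\!\!\int\rho\,\varphi^s\cdot(u\cdot\nabla u+u_t)\,dy\,ds .$$
The integrals converge absolutely, also after integration in $t$, because $\nabla F$, $u\cdot\nabla u$ and $u_t$ belong to $L^2(J;L^4)$. By \eqref{h1} the term containing $u\cdot\nabla u$ is at most $CI(|u\cdot\nabla u|)(X(t))$, and Theorem \ref{key}(c) gives the last term in \eqref{path}. It remains to show that for each $s\le1$,
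\begin{equation}\label{p1}
\Big|\int_J\!\int\rho\,\varphi^s\cdot u_t\,dy\,dt\Big|\le Cs^{-1+1/64}.
\end{equation}

We extend $u$ and $Z$ from $J$ to all times by repeated even reflection in the endpoints, and define
$$h=\sqrt s,\qquad u^h(t)=\frac1h\int_t^{t+h}u(\tau)\,d\tau,\qquad U=u-u^h .$$
The function $m(t)=1+Z(t)+Z(t+h)+h^{-1}\int_t^{t+h}Z$ satisfies $\int_Jm^2\le C$. By \eqref{reg} and \eqref{time},
\begin{equation}\label{p2}
|U|_\infty+h|u^h_t|_\infty\le Cs^{1/64}m,\qquad|u|_\infty+|\sd U|_4\le Cm,\qquad|U|_4\le C .
\end{equation}
Writing $\varphi=\varphi^s$ and using the continuity equation, we have
\begin{equation}\label{p3}
\int\rho\,\varphi\cdot u_t=\frac d{dt}\int\rho\,\varphi\cdot U+\int\rho\,\varphi\cdot u_t^h-\int\rho\,\dot\varphi\cdot U-\int\rho\,\varphi\cdot(u\cdot\nabla U).
\end{equation}
We bound the four terms on the right using \eqref{p2}. The first contributes only endpoint values, which are at most $Cs^{-1/2}H_{\Lambda s}|U|\le Cs^{-7/8}$. The second is at most $Cs^{-1/2}|u_t^h|_\infty\le Cs^{-1+1/64}m$. For the third, $|X'|\le|u|_\infty$ and Theorem \ref{heat} give $|\dot\varphi|_1\le Cs^{-1}|u|_\infty$, so this term is at most $Cs^{-1+1/64}m^2$. For the fourth we note that $U$ is tangential, so that by \eqref{weight} and \eqref{gaff}
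$$H_{\Lambda s}|\nabla U|\le C\big(s^{-1/2}|U|_\infty+s^{-3/8}|\sd U|_4\big).$$
This term is therefore at most $Cs^{-1/2}|u|_\infty H_{\Lambda s}|\nabla U|\le Cs^{-1+1/64}m^2$. Integrating \eqref{p3} over $J$ we obtain \eqref{p1}, and with it \eqref{path}.
\medskip

\noindent{\bf Step 4: Proof of \eqref{dens}.} An arbitrary interval $J$ is the union of at most $1+|J|$ nonoverlapping intervals of length at most one. We apply \eqref{path} to each with $s_0=\eta$, and use $|H_\eta F|_\infty\le C\eta^{-3/4}|F|_2$ and \eqref{small}. The result is
\begin{equation}\label{p4}
\Big|\int_JF(X(t),t)\,dt\Big|\le\theta(\kappa+|J|),\qquad\theta=C\eta^{1/64}.
\end{equation}
The conclusion follows by a familiar comparison argument (cf.\ \cite{Zl}). Let $\delta=3\theta\max\{1,a^{-1}\}$, and take $\eta_0$ so small that $\delta\le1$. Observe that $\ov P=a+(\gamma-1)\int\Phi(\rho)$ lies between $a$ and $a(\rho^*)^\gamma$.

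Suppose that $\rho(X(t),t)$ equals $e^{\delta/2}\rho^*$ at $t_1$ and exceeds this value on $(t_1,t_2]$. Then $P-\ov P\ge a\delta/2\ge\theta$ on this interval, and \eqref{flux} and \eqref{p4} show that $\log\rho$ increases there by at most $\theta\le\delta/2$. This proves the upper bound. Similarly, while $\rho(X(t),t)\le e^{-\delta/2}\inf\rho_0\le e^{-\delta/2}$ we have $\ov P-P\ge a\delta/3\ge\theta$, and $\log\rho$ decreases by at most $\delta/2$.
\medskip

\noindent{\bf Step 5: Decay.} Let $D$ be convex. Then $Q=\kappa|\dv u|_2^2+\mu|\omega|_2^2\ge|u|_{H^1}^2/C$. Let $v$ now be the tangential gradient field with $\dv v=\rho-1$, so that $|v|_{H^1}\le C|\rho-1|_2$ and $|v_t|_2\le|\rho u|_2$. Since $(P-a)(\rho-1)\ge a(\rho-1)^2$,
$$\frac d{dt}\int\rho u\cdot v=\int\rho u\cdot(v_t+u\cdot\nabla v)-\int F(\rho-1)\ge\frac a2|\rho-1|_2^2-C\kappa Q .$$
For a small constant $c$ the function $L=E-c\kappa^{-1}\int\rho u\cdot v$ therefore lies between $E/2$ and $3E/2$ and satisfies $L'\le-L/(C\kappa)$.

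\rightline\qedsymbol

\section{Construction of Global Solutions}

We can now prove the main result. Infima and suprema of densities are understood in the essential sense.

\begin{theorem}\label{main}
Let $\Omega$ be as in {\rm Definition \ref{dom}} and let $M>0$. There are positive constants $\eta_0$ and $C$, depending only on $\Omega,M,a,\gamma$ and $\mu$, with the following property. Suppose that $0\le\rho_0\in L^\infty(\Omega)$ and a tangential field $u_0\in H^1(\Omega)$ satisfy \eqref{data}, and that for some $\eta\in(0,\eta_0]$ either
\smallskip

{\rm(i)} $E_0\le\eta^2$, or

{\rm(ii)} $n=2$, $\Omega$ is convex and $\lambda+2\mu\ge\eta^{-2}$.
\smallskip

\noindent Then \eqref{ns} has a weak solution on $\Omega\times[0,\infty)$ with initial data $(\rho_0,\rho_0u_0)$ such that:
\smallskip

\noindent{\rm(a)} $\rho\in C([0,\infty);L^p)$ for $p<\infty$, and with $\delta=C\eta^{1/64}$,
$$e^{-\delta}\inf\rho_0\le\rho(\cdot,t)\le e^\delta\rho^*\qquad\text{for all }t\ge0 .$$

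\noindent{\rm(b)} For almost every $t$ the boundary conditions \eqref{bc} hold in the sense of traces, and
$$|u(t)|_{H^1}^2+\int_t^{t+1}\big(|u|_\infty^2+|F|_{H^1}^2+|\omega|_{H^1}^2\big)\le C,\qquad E(t)+\int_0^t\big(\kappa|\dv u|_2^2+\mu|\omega|_2^2\big)\le E_0 .$$

\noindent{\rm(c)} If $\Omega$ is convex, then $\eta_0$ and $C$ depend on $\Omega$ only through an upper bound for its diameter, and $E(t)\le3E_0e^{-t/(C\kappa)}$ for almost every $t$.
\end{theorem}

In particular no vacuum forms, even at a vertex, unless $\inf\rho_0=0$. The proof also shows that in a smooth convex domain strong solutions are global under the same conditions, again with constants depending on the domain only through its diameter.
\medskip

\noindent{\bf Proof.} Let $\Omega_k$ be as in Lemma \ref{approx}. The norms of the extension operators are used only to obtain convergence and do not enter the final constants.
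\medskip

\noindent{\bf Step 1: Approximate solutions.} Extend $\rho_0$ by the value one, mollify at radius $1/k$, add $1/k$, and normalize the mean value over $\Omega_k$ to one. This gives smooth positive densities $\rho_{0k}\to\rho_0$ a.e., with $\limsup_k\sup\rho_{0k}\le\sup\rho_0$ and $\liminf_k\inf\rho_{0k}\ge\inf\rho_0$.

Let $g_k\in H^2(\Omega_k)$ have mean zero, constant Laplacian, and normal derivative $u_0\cdot\nu$, and extend it to an element of $H^1(\R^n)$. Because $u_0$ is tangential on $\partial\Omega$,
$$\int_{\Omega_k}|\nabla g_k|^2=\int_{\Omega_k}\dv(g_ku_0)=-\int_{\Omega-\Omega_k}\dv(g_ku_0)\le o(1)\,|\nabla g_k|_{L^2(\Omega_k)} .$$
Thus $u_0-\nabla g_k$ is tangential on $\partial\Omega_k$ and its distance from $u_0$ in $L^2(\Omega_k)$ tends to zero. It has the same curl as $u_0$, and its divergence is $\dv u_0$ less the mean value. We approximate it to within $1/k$ in $H^1(\Omega_k)$ by a finite combination $u_{0k}$ of eigenfunctions of the Laplacian with boundary conditions \eqref{bc}. This is possible because the tangential $H^1$ fields are the form domain of that operator.

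For large $k$ the data $(\rho_{0k},u_{0k})$ satisfy \eqref{data} and \eqref{cases} with $2M$ and $2\eta$. If $\eta_0$ is small, Theorems \ref{apriori} and \ref{cont} provide global strong solutions $(\rho_k,u_k)$ in $\Omega_k$ satisfying the bounds of Theorem \ref{apriori} uniformly in $k$.
\medskip

\noindent{\bf Step 2: Weak limits.} We extend $\rho_k$ by zero, and $u_k$, $F_k$, $\omega_k$ by the extension operators, and pass to subsequences on each interval $[0,T]$. The continuity equation holds in all of $\R^n$ because $u_k$ is tangential. Hence $\rho_k\to\rho$ in $C([0,T];H^{-1}(\R^n))$. The functions $u_k$, $F_k$ and $\omega_k$ converge weakly in $L^2(0,T;H^1)$. By \eqref{reg}, \eqref{time} and the Riesz--Kolmogorov theorem, $u_k\to u$ strongly in $L^2(\Omega\times(0,T))$; the set $\Omega-\Omega_k$ is negligible here by the bound in $L^6$.

It follows that $(\rho,u)$ satisfies the continuity equation in $\R^n$, and the momentum equation in $\Omega$ with the weak limit $\Pi$ of $P(\rho_k)$ in place of $P(\rho)$, both with the prescribed initial data. For every smooth function $\zeta$ and smooth field $\psi$ on $\R^n$,
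$$\int_{\Omega_k}(u_k\cdot\nabla\zeta+\zeta\dv u_k)=0,\qquad\int_{\Omega_k}(\omega_k\cdot\curl\psi-\psi\cdot\curl\omega_k)=0 .$$
These identities persist in the limit and give \eqref{bc}.
\medskip

\noindent{\bf Step 3: Strong convergence of the density.} This is the argument of Lions \cite{Li}. In $\Omega_k$ the function $\kappa\dv u_k-P(\rho_k)$ differs from $F_k$ by a bounded function of $t$ alone. The convergences in Step 2 therefore give
$$\int_0^t\!\!\int\rho_k\big(\kappa\dv u_k-P(\rho_k)\big)\to\int_0^t\!\!\int\rho\,(\kappa\dv u-\Pi).$$
Since $(\rho_k-\rho)(P(\rho_k)-P(\rho))\ge0$, we have $\liminf\iint\rho_kP(\rho_k)\ge\iint\rho\,\Pi$, and consequently $\liminf\iint\rho_k\dv u_k\ge\iint\rho\dv u$. A bounded solution of the continuity equation in $\R^n$ with $u\in L^2(0,T;H^1)$ is renormalized \cite{DL}. Thus $\rho\in C([0,T];L^p)$ for $p<\infty$, and
$$\int\rho\log\rho\,(t)=\int\rho_0\log\rho_0-\int_0^t\!\!\int\rho\dv u .$$
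The same identity holds for $\rho_k$, so $\limsup\int\rho_k\log\rho_k\,(t)\le\int\rho\log\rho\,(t)$. As $\rho\log\rho$ is uniformly convex on bounded intervals, $\rho_k(t)\to\rho(t)$ in $L^2$ for every $t$, and $\Pi=P(\rho)$. The bounds in (a)--(c) now follow from Theorem \ref{apriori}, \eqref{energy} and Lemma \ref{approx} by lower semicontinuity.

\rightline\qedsymbol

\section{Appendix: Continuation in Smooth Domains}

In this section $D$ is a fixed bounded $C^\infty$ domain, and constants may depend on $D$ and on the data in any way. We use two standard facts.

First, data with $0<\inf\rho_0$, $\rho_0\in W^{1,4}$ and $u_0\in H^2$ satisfying \eqref{bc} determine a unique strong solution on a maximal interval $[0,T^*)$, and if $T^*<\infty$ then $|\rho|_{W^{1,4}}+|u|_{H^1}$ is unbounded. This is the theorem of Cho, Choe and Kim \cite{CCK} as stated for \eqref{bc} and $n=3$ in \cite{HLX11}, Theorem 1.1; the proof is the same for $n=2$.

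Second, strong solutions satisfy the elliptic estimates
\begin{gather}
|u|_{W^{j+1,4}}\le C\big(|\sd u|_{W^{j,4}}+|u|_2\big)\ \ (j=0,1),\qquad|\nabla F|_4+|\nabla\omega|_4\le C\big(|\rho\dot u|_4+|\omega|_4\big),\label{a1}\\
|\nabla u|_\infty\le C\big(1+|u|_{H^1}+|\sd u|_\infty\log(e+|\nabla^2u|_4)\big).\label{a2}
\end{gather}
See \cite{CL}, Lemmas 2.5--2.9, and \cite{LX} for $n=2$. The following proof adapts Hoff's estimate for $\dot u$, with a boundary correction like that in \cite{CL}.

\begin{theorem}\label{cont}
If $\rho$ is bounded above and away from zero on $[0,T^*)$ and \eqref{reg} holds there, then $T^*=\infty$.
\end{theorem}

\noindent{\bf Proof.} Suppose that $T^*<\infty$. By \eqref{reg} and \eqref{a1}, $|u|_{W^{1,4}}\le C(1+Z)$. Let $N$ be a smooth extension of $\nu$ and put $B(u,\varphi)=((u\cdot\nabla N)\cdot\varphi)N$. If $\varphi$ is tangential then so is $u\cdot\nabla\varphi+B(u,\varphi)$. In particular $z=\dot u+B(u,u)$ is tangential. For tangential $\varphi$,
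\begin{equation}\label{a3}
\int\rho\dot u\cdot\varphi=-\int(F\dv\varphi+\mu\,\omega\cdot\curl\varphi).
\end{equation}
Fix a smooth tangential $\varphi$. We differentiate \eqref{a3} in $t$ and subtract \eqref{a3} with test function $u\cdot\nabla\varphi+B(u,\varphi)$. After one integration by parts in the direction $u$ this gives
$$\frac d{dt}\int\rho\dot u\cdot\varphi-\int\rho\dot u\cdot(u\cdot\nabla\varphi)=-\int(\dot F\dv\varphi+\mu\,\dot\omega\cdot\curl\varphi)+R(\varphi),$$
where $R$ denotes any linear functional satisfying
$$|R(\varphi)|\le C\big(1+|u|_{W^{1,4}}^2+Z|u|_4\big)|\varphi|_{H^1}\le C(1+Z^2)|\varphi|_{H^1}.$$
The differences $\dot F-\ov P_t-\kappa\dv\dot u$ and $\dot\omega-\curl\dot u$ are bounded pointwise by $C(1+|\nabla u|^2)$, and $\ov P_t$ contributes nothing because $\int\dv\varphi=0$. The material derivative of $B(u,u)$ is bounded by $C(|u||\dot u|+|u|^3)$. Hence
$$\frac d{dt}\int\rho z\cdot\varphi-\int\rho z\cdot(u\cdot\nabla\varphi)+\int(\kappa\dv z\dv\varphi+\mu\curl z\cdot\curl\varphi)=R(\varphi).$$
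For $T<T^*$ we have $z\in L^2(0,T;H^1)$. By this equation and the regularity and positivity of $\rho$, the derivative $z_t$ is square integrable with values in the dual of the tangential $H^1$ fields. We may therefore test with $z$:
$$\frac d{dt}\int\rho|z|^2+C^{-1}|z|_{H^1}^2\le C(1+Z^2)\Big(1+\int\rho|z|^2\Big).$$
Gronwall's inequality and \eqref{reg} show that $Z$ is bounded and that $m=e+|\dot u|_4\in L^2(0,T^*)$.

Now let $f=e+|\nabla\rho|_4$. By \eqref{a1}, $|\sd u|_\infty\le Cm$ and $|\nabla^2u|_4\le C(m+f)$. Differentiating the continuity equation and applying \eqref{a2}, we obtain
$$f'\le C\big(|\nabla u|_\infty f+|\nabla^2u|_4\big)\le Cm^2f\log f .$$
Thus $f$ is bounded on $[0,T^*)$, a contradiction.

\rightline\qedsymbol

\end{document}
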